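\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\frakb}{{\mathfrak b}}
\newcommand{\frakc}{{\mathfrak c}}
\newcommand{\frakg}{{\mathfrak g}}
\newcommand{\frakp}{{\mathfrak p}}
\newcommand{\frakt}{{\mathfrak t}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\la}{\lambda}
\newcommand{\Gr}{{\on{Gr}}}
\newcommand{\bGr}{\overline{\Gr}}
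\newcommand{\Ad}{\on{Ad}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Frac}{\on{Frac}}
\newcommand{\tg}{\tilde{\frakg}}

\title[Zhu's example of the derived Satake correspondence]{A short proof of Zhu's example of the derived Satake correspondence over integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhu identified the equivariant cohomology of the standard and costandard complexes on the affine Grassmannian, together with the maps between them, with modules over the regular centralizer that come from partial Grothendieck alterations of the dual group. We prove his theorem, over the same localization of $\bbZ$, by showing that the maps on both sides are given by one formula involving a highest weight vector. No Frobenius splitting or vanishing theorem is needed.
\end{abstract}

\maketitle

\section*{Introduction}
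Let $G^\vee$ be a complex simple group with affine Grassmannian $\Gr$ and dual group $G$. In characteristic zero, the derived Satake correspondence \cite{ABG,BeF} describes equivariant complexes on $\Gr$ by $G$-equivariant coherent sheaves on $\frakg=\on{Lie}G$. In \cite{Z}, Zhu gave an example of this correspondence with integral coefficients, small primes being inverted. He showed that restriction from an affine Schubert variety to its open orbit matches restriction of sections of a line bundle to a partial Grothendieck alteration, once both are viewed as maps of modules over the regular centralizer.

The proof in \cite{Z} compares the two maps at the generic point, and concludes from their surjectivity. Most of that paper is devoted to surjectivity on the coherent side. It is obtained by constructing a compatible Frobenius splitting in each very good characteristic, deducing a vanishing theorem, and lifting the result to the integers.

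The purpose of this note is to show that surjectivity is not needed on either side. The targets of both maps are copies of one ring of invariant polynomials, and both maps are the pairing with a highest weight vector. So the two maps are equal. Apart from standard facts, the proof uses only the geometrical Satake correspondence \cite{MV}, the results of Yun and Zhu \cite{YZ} that define the action of the regular centralizer, and the Kostant section. No result of \cite{Z} is used.

\section{Main results and notations}
\subsection{}
Let $G^\vee$ be simple and adjoint, with Borel subgroup $B^\vee$ and maximal torus $T^\vee\subset B^\vee$. Put $\calO=\bbC[[t]]$ and $\Gr=G^\vee(\bbC(\!(t)\!))/G^\vee(\calO)$. Write $\bbZ_S$ for the ring obtained from $\bbZ$ by inverting the bad primes of $G^\vee$ and, in type $A_n$, the prime divisors of $n+1$. Sheaves on $\Gr$ have coefficients in $\bbZ_S$, and the dual groups $G\supset B\supset T$, with Lie algebras $\frakg\supset\frakb\supset\frakt$ and Weyl group $W$, are taken over $\bbZ_S$. Set
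\[R=\calO_\frakt,\qquad A=R^W,\qquad \frakc=\Spec A,\]
and let $\varpi:\frakt\to\frakc$ and $\chi:\frakg\to\frakc$ be the quotient maps. The regular centralizer $J$ is the smooth affine commutative group scheme over $\frakc$ whose pullback to the regular locus $\frakg^{reg}$ is, $G$-equivariantly, the group scheme of centralizers.

For a dominant weight $\la$ of $T$, let $i^\la$ be the embedding of the orbit $\Gr^\la=G^\vee(\calO)t^\la$. Let $i^\la_!$ and $i^\la_*$ be the two direct images of $\bbZ_S[\dim\Gr^\la]$, and let $I^\la_!$ and $I^\la_*$ be their perverse cohomology sheaves in degree $0$. We abbreviate $H_{G^\vee(\calO)}(\Gr,\calF)$ to $H_{G^\vee}(\calF)$. By \cite{YZ}, $\Spec H_*^{G^\vee(\calO)}(\Gr)\cong J$, so the natural maps give a sequence of $J$-modules
\begin{equation}\label{seq}
H_{G^\vee}(i^\la_!)\to H_{G^\vee}(I^\la_!)\to H_{G^\vee}(I^\la_*)\to H_{G^\vee}(i^\la_*).
\end{equation}

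\subsection{}
Let $W_\la\subset W$ be the stabilizer of $\la$, let $P_\la\supset B$ be the corresponding parabolic subgroup, with Lie algebra $\frakp_\la$, and put $\la^*=-w_0(\la)$. Denote by $W^\la$ the Weyl module and by $S^{\la^*}=(W^\la)^*$ the Schur module. The highest weight line gives a map from $\calP_\la=G/P_\la$ to the projective space of lines in $W^\la$. The pullback $\calO(\la)$ of $\calO(1)$ satisfies $\Gamma(\calP_\la,\calO(\la))=S^{\la^*}$.

The partial Grothendieck alteration $\tg_\la=G\times^{P_\la}\frakp_\la$ is a closed subscheme of $\calP_\la\times\frakg$. Let $p:\tg_\la\to\frakg$ be the projection. Restriction of sections is a map of $G$-equivariant coherent sheaves
\begin{equation}\label{res}
S^{\la^*}\otimes\calO_\frakg\to p_*\calO_{\tg_\la}(\la).
\end{equation}
The Kostant section identifies $[\frakg^{reg}/G]$ with the classifying stack of $J$. It thereby defines a functor $\kappa$ from $G$-equivariant coherent sheaves on $\frakg$ to $J$-modules (see \S\ref{Kostant}). Applying $\kappa$ to \eqref{res} gives a map $\calS^{\la^*}\to\calL_*^{\la^*}$, whose $A$-linear dual we write as $\calL^\la_!\to\calW^\la$. Note that $\calW^\la=\kappa(W^\la\otimes\calO_\frakg)$. Using the natural map $W^\la\to S^\la$, we obtain
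\begin{equation}\label{seqc}
\calL^\la_!\to\calW^\la\to\calS^\la\to\calL^\la_*.
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{Z}}]\label{Main}
For every dominant $\la$, there is a canonical commutative diagram of $J$-modules over $\bbZ_S$
\[\begin{CD}
H_{G^\vee}(i^\la_!)@>>>H_{G^\vee}(I^\la_!)@>>>H_{G^\vee}(I^\la_*)@>>>H_{G^\vee}(i^\la_*)\\
@V\cong VV@V\cong VV@V\cong VV@V\cong VV\\
\calL^\la_!@>>>\calW^\la@>>>\calS^\la@>>>\calL^\la_*
\end{CD}\]
with rows \eqref{seq} and \eqref{seqc}. The two middle isomorphisms come from the geometrical Satake correspondence, and they determine the two outer ones uniquely.
\end{thm}

As in \cite{Z}, this specializes to a statement conjectured by Ginzburg. Let $e$ be the regular nilpotent element fixed in \S\ref{conv}, and let $(\calP_\la)_e=p^{-1}(e)$ be its scheme-theoretic fiber.

\begin{cor}\label{Ginzburg}
The restriction map $\Gamma(\calP_\la,\calO(\la))\to\Gamma((\calP_\la)_e,\calO(\la))$ is identified with $H(\Gr,I_*^{\la^*})\to H(\Gr^{\la^*})$.
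\end{cor}

\subsection{}
The main step is an explicit formula for $\calS^{\la^*}\to\calL_*^{\la^*}$. Restriction to $e+\frakt\subset\frakg$ embeds $\calS^{\la^*}$ in $R\otimes(W^\la)^*$ (see \S\ref{Kostant}). For a generator $v$ of the highest weight space of $W^\la$, define
\[r_v:\calS^{\la^*}\to R,\qquad r_v(\phi)=\langle v,\phi\rangle.\]

\begin{thm}\label{formula}
The image of $r_v$ lies in $R^{W_\la}$, and there is an isomorphism of $A$-modules $\calL_*^{\la^*}\cong R^{W_\la}$ that turns $\calS^{\la^*}\to\calL_*^{\la^*}$ into $r_v$. The cokernel of this map is a torsion $A$-module.
\end{thm}

On the topological side, $R^{W_\la}$ is the equivariant cohomology of $\Gr^{\la^*}$, and $r_v$ turns out to be restriction to the point $t^{-\la}$. The idea of comparing the two sides inside $R$ tensored with a weight space appears, for costalks in characteristic zero, in the work of Ginzburg and Riche \cite{GR}. That the two maps keep exactly the extremal weight spaces at the generic point is Zhu's observation \cite[\S 3.3]{Z}.

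\subsection{Plan of the paper}
In \S\ref{proofI} we recall the Kostant section and prove Theorem \ref{formula}. In \S\ref{proofII} we prove a descent lemma, recall what we need from \cite{MV,YZ}, and deduce Theorem \ref{Main} and its corollary.

\subsection{Further conventions and notations}\label{conv}
We write $U_-$ for the unipotent radical of the Borel subgroup opposite to $B$, and $\frakb_-$ for the Lie algebra of that Borel subgroup. The element $e=\sum e_\alpha$ is a sum of generators of the simple root spaces. We take it to be the one provided by \cite{YZ}; see \S\ref{review}. The ring $R$ is a finite free $A$-module \cite{De}, hence faithfully flat over $A$.

All $G$-modules $V$ are free of finite rank over $\bbZ_S$. We place $\frakt^*\subset R$ in degree $2$, and the weight space $V_\mu$ in degree $\langle\mu,2\check\rho\rangle$, where $2\check\rho$ is the sum of the positive coroots. The ideals of positive degree elements in $R$ and $A$ are $R_+$ and $A_+$. We regard $R\otimes V$ as the module of polynomial maps $\frakt\to V$. It carries the $R$-linear operator
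\[(E\phi)(x)=(e+x)\phi(x).\]

\section{Proof of Theorem \ref{formula}}\label{proofI}

\subsection{Generalities on the Kostant section}\label{Kostant}
Put $\Sigma=e+\frakb_-\subset\frakg^{reg}$. Kostant's theorem holds over $\bbZ_S$ (see \cite[\S\S 3--4]{Ri}, and also \cite[Proposition 10, Lemma 12]{AFV}). It provides an affine subspace $\calK\subset\Sigma$ through $e$ such that
\[\chi:\calK\to\frakc\qquad\text{and}\qquad\Ad:U_-\times\calK\to\Sigma\]
are isomorphisms. The functor $\kappa$ is given by
\[\kappa(\calF)=\Gamma(\calK,\calF|_\calK)=\Gamma(\Sigma,\calF|_\Sigma)^{U_-},\]
with $J$ acting through the centralizers. As $\Sigma\to\frakc$ is a trivial $U_-$-torsor, $\calF|_\Sigma$ is the pullback of $\kappa(\calF)$. Since $\chi(e+x)=\varpi(x)$ for $x\in\frakt$, restriction to $e+\frakt$ gives
\begin{equation}\label{bc}
R\otimes_A\kappa(\calF)\cong\Gamma(e+\frakt,\calF|_{e+\frakt}).
\end{equation}
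Here $\varpi^*J$ acts on the right-hand side as the centralizer of $e+x$.

For a $G$-module $V$, set $M_V=\kappa(V\otimes\calO_\frakg)$. This is the free $A$-module of $U_-$-equivariant maps $\phi:\Sigma\to V$. By \eqref{bc}, we may regard it as a submodule of $R\otimes V$ with $R\otimes_AM_V=R\otimes V$. It is stable under $E$, because $y\mapsto y\,\phi(y)$ is equivariant whenever $\phi$ is. It is also graded. Indeed, with $\gamma=2\check\rho:\mathbb G_m\to T$, the formula
\[(z\cdot\phi)(y)=\gamma(z)\,\phi\bigl(z^2\Ad(\gamma(z))^{-1}y\bigr)\]
defines an action of $\mathbb G_m$ on equivariant maps, and on $e+\frakt$ this action induces the grading of $R\otimes V$.

\subsection{Proof of Theorem \ref{formula}}
Let $Y=p^{-1}(\Sigma)$. We proceed in four steps.

\medskip

(i) \emph{$Y$ is an affine space, and it lies over the big cell of $\calP_\la$.} Consider a geometric point $(uwP_\la,y)$ of $Y$, where $u\in U_-$ and $w\in W$. Then $\Ad(u^{-1})y$ lies both in $\Sigma$ and in
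\[\Ad(w)\frakp_\la=\frakt\oplus\bigoplus_{\langle w\la,\check\beta\rangle\geq0}\frakg_\beta.\]
An element of $\Sigma$ has a nonzero component in every simple root space. Hence $w\la$ is dominant, $w\in W_\la$, and the point lies over the big cell $U_-P_\la/P_\la$.

Let $N\subset U_-$ be the unipotent radical of the parabolic subgroup opposite to $P_\la$. Over the big cell, $\tg_\la$ is $N\times\frakp_\la$ and $p$ is the action map. Since $\Sigma$ is stable under $N$, we get an isomorphism of schemes
\[Y\cong N\times\bigl(e+(\frakb_-\cap\frakp_\la)\bigr).\]

\medskip

(ii) \emph{The module $\calL_*^{\la^*}$ is identified with the ring $C=\calO_Y^{U_-}$.} The map $Y\to\Sigma$ is proper and affine, hence finite. So the proper map $p$ is finite over an open neighborhood of $\Sigma$, and there $p_*$ commutes with base change. Therefore $\calL_*^{\la^*}=\Gamma(Y,\calO(\la))^{U_-}$.

Let $s\in(W^\la)^*=\Gamma(\calP_\la,\calO(\la))$ be the lowest weight vector with $\langle v,s\rangle=1$. It is $U_-$-invariant and trivializes $\calO(\la)$ on the big cell. Division by $s$ thus gives $\calL_*^{\la^*}\cong C$.

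Because $e+\frakt\subset\frakp_\la$, we have a morphism over $\frakc$
\[\sigma:\frakt\to Y,\qquad \sigma(x)=(P_\la,\ e+x).\]
For $\xi\in(W^\la)^*$, the value of $\xi/s$ at the base point of $\calP_\la$ is $\langle v,\xi\rangle$. Hence the composition
\[\calS^{\la^*}\to\calL_*^{\la^*}\cong C\xrightarrow{\ \sigma^*\ }R\]
is $r_v$.

\medskip

(iii) \emph{The map $\sigma^*$ is an isomorphism from $C$ onto $R^{W_\la}$.} We have $Y\cong U_-\times p^{-1}(\calK)$. So $C$ is the ring of functions on $p^{-1}(\calK)$, and it is finite over $A$. Moreover $\calO_Y$ is a polynomial ring over $C$, so (i) shows that $C$ is an integrally closed domain. The kernel of $\sigma^*$ meets $A$ trivially. As $C$ is a domain integral over $A$, this kernel is zero, and we may regard $C$ as a subring of $R$.

Put $F=\Frac A$, a field of characteristic zero. The generic point of $\calK$ is a regular semisimple element of $\frakg$, so it lies in exactly $|W/W_\la|$ geometric conjugates of $\frakp_\la$. Therefore
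\[[\Frac C:F]=|W/W_\la|.\]
Now $\la$ extends to a character of $P_\la$. Its differential defines a $G$-invariant function on $G\times^{P_\la}\frakp_\la$, whose pullback under $\sigma$ is the linear form $\la\in R$. Thus $\la\in C$. By Galois theory, $F[\la]=(\Frac R)^{W_\la}$, and this field also has degree $|W/W_\la|$ over $F$. It follows that
\begin{equation}\label{field}
\Frac C=F[\la]=(\Frac R)^{W_\la}.
\end{equation}
In particular $C\subset R^{W_\la}$. Since $R^{W_\la}$ is integral over $C$ and lies in $\Frac C$, the two rings are equal.

\medskip

(iv) \emph{The cokernel is torsion.} The map $r_v$ is nonzero, because $\calS^{\la^*}$ spans $R\otimes(W^\la)^*$ over $R$. From $(e+x)v=\la(x)v$ we get $r_v(E\phi)=-\la\cdot r_v(\phi)$. So the image of $r_v$ is stable under multiplication by $\la$. By \eqref{field}, its $F$-span is all of $\Frac C=F\otimes_AC$. \qed

\begin{rmk}
The isomorphism $p^{-1}(\calK)\cong\Spec R^{W_\la}$ is known. In \cite[\S 2.4]{Z} it is obtained from a Chevalley restriction theorem for the Levi subgroup in very good characteristic. Over $\bbC$, Hausel and Rychlewicz \cite[\S 1]{HR} prove it by degree and normality, as in (iii), starting from the Chevalley map of the Levi subgroup. Using $\sigma$ and the single function $\la$ lets us dispense with that map and work over $\bbZ_S$ directly.
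\end{rmk}

\section{Proof of Theorem \ref{Main}}\label{proofII}

\subsection{Descent}
The results of \cite{YZ} describe $T^\vee$-equivariant cohomology. We pass to $G^\vee$-equivariant cohomology by the following lemma.

\begin{lem}\label{descent}
Let $V$ be a $G$-module, and let $M\subset R\otimes V$ be a graded $A$-submodule. Assume that $R\otimes_AM\to R\otimes V$ is bijective and that $\bbQ\otimes M$ is stable under $E$. Then $M=M_V$.
\end{lem}
\begin{proof}
For $w\in W$, let $w_M$ be the operator $w\otimes1$ on $R\otimes_AM=R\otimes V$. It is $w$-semilinear, preserves degrees, commutes with $E$, and is the identity modulo $R_+$. By faithfully flat descent $M$ is flat over $A$, so $M$ is the module of invariants of the operators $w_M$. All this applies to $M_V$ too, by \S\ref{Kostant}. So it suffices to show that $\psi=w_M\circ w_{M_V}^{-1}$ is the identity for each $w$.

The operator $\psi$ is $R$-linear, so it is a polynomial map $\frakt\to\on{End}V$. Let $\psi_j$ be its homogeneous part of polynomial degree $j$. Then $\psi_0=1$, and $\psi_j$ takes values in the part of $\on{End}V$ of degree $-2j$. The identity $[e+x,\psi(x)]=0$ says that
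\[[e,\psi_j(x)]=-[x,\psi_{j-1}(x)]\qquad(j\geq1).\]
Over $\bbQ$, the elements $e$ and $2\check\rho$ belong to an $\mathfrak{sl}_2$-triple, so $[e,-]$ is injective on $\on{End}V$ in negative degrees. By induction, $\psi_j=0$ for all $j\geq1$.
\end{proof}

\subsection{Review of the equivariant cohomology of the affine Grassmannian}\label{review}
Let $\calF$ be $I^\la_!$ or $I^\la_*$, and let $V=H(\Gr,\calF)$. By \cite[Proposition 13.1]{MV}, $V$ is $W^\la$ or $S^\la$ respectively, and $I_!^\la\to I_*^\la$ induces the natural map $W^\la\to S^\la$. Let $X_\mu$ be the orbit of $t^\mu$ under the loop group of the unipotent radical of $B^\vee$. We use the following facts.

\begin{enumerate}
\item[(a)] (\cite[Theorem 3.2 and its proof]{MV}.) The closure $\bGr^\la$ is stratified by its intersections with the $X_\mu$. The stratum with $\mu=w_0(\la)$ is the point $t^{w_0(\la)}$. The stratum with $\mu=\la$ is an open affine cell in $\Gr^\la$ containing $t^\la$.

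\item[(b)] (\cite[Lemma 2.2 and its proof]{YZ}.) There is a natural graded isomorphism $H_{T^\vee}(\calF)\cong H_{T^\vee}(\mathrm{pt})\otimes V$, lifting the identity of $V$. It splits the filtration defined by the strata in (a). The graded piece $H_{T^\vee,c}(X_\mu,\calF)$ corresponds to $H_{T^\vee}(\mathrm{pt})\otimes V_\mu$.

\item[(c)] (\cite[\S 5, Propositions 5.6 and 5.7]{YZ}.) The Chern class of the determinant line bundle, which comes from $H^2_{G^\vee}(\Gr,\bbQ)$, acts through an element $e+f$. Here $e$ is a sum of generators of the simple root spaces over $\bbZ_S$, and $f:\Spec H_{T^\vee}(\mathrm{pt})=\frakt^*\to\frakt$ is the isomorphism given by a normalized $W$-invariant form. We identify $H_{T^\vee}(\mathrm{pt})$ with $R$ by means of $f$, so that the Chern class acts on $R\otimes V$ as $E$.

\item[(d)] (\cite[Theorem 6.1, Proposition 6.6]{YZ}.) The group scheme $\Spec H^{T^\vee}_*(\Gr)$ acts on $R\otimes V$ through an isomorphism with the centralizer $\varpi^*J$ of $e+x$ in $G_R$. This isomorphism is the base change of $\Spec H_*^{G^\vee}(\Gr)\cong J$.

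\item[(e)] The torsion primes of $G^\vee$, and so those of its Levi subgroups, are invertible in $\bbZ_S$. The classical results of Borel and Demazure (see \cite{De}) therefore apply. They give $H_{G^\vee}(\mathrm{pt})=A$ and, by Leray--Hirsch, $R\otimes_AH_{G^\vee}(-)\cong H_{T^\vee}(-)$. For $\mu\in W\la$, the orbit $\Gr^\la$ is an affine bundle over the flag variety $G^\vee t^\mu$. Hence restriction to $t^\mu$ identifies $H_{G^\vee}(\Gr^\la)$ with $R^{W_\mu}$, where $W_\mu$ is the stabilizer of $\mu$.
\end{enumerate}

\begin{prop}\label{middle}
Inside $R\otimes V$ we have $H_{G^\vee}(\calF)=M_V$, and the two actions of $J$ on this module agree.
\end{prop}
\begin{proof}
By (b), (c) and (e), $H_{G^\vee}(\calF)$ satisfies the hypotheses of Lemma \ref{descent}. By (d) and \eqref{bc}, the two actions agree after the faithfully flat base change $A\to R$.
\end{proof}

In characteristic zero this description of $H_{G^\vee}(\calF)$ goes back to Ginzburg and to Bezrukavnikov and Finkelberg \cite{BeF}. See \cite[\S 5]{Ri} for modular coefficients and \cite[\S 3.3]{Z} for $\bbZ_S$.

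\subsection{Proof of Theorem \ref{Main}}
Since (b) is natural in $\calF$, Proposition \ref{middle} gives the middle square. We construct the right square for $\la^*$ and the left square for $\la$. This suffices, as $\la$ is arbitrary. Put $C=R^{W_\la}$.

\medskip

\emph{The right square.} By (e), restriction to $t^{-\la}$ identifies $H_{G^\vee}(i_*^{\la^*})$ with $C$. Under this identification, the map
\[\calS^{\la^*}=H_{G^\vee}(I_*^{\la^*})\to H_{G^\vee}(i_*^{\la^*})=C\subset R\]
is induced by the restriction $H_{T^\vee}(I_*^{\la^*})\to R$ to the point $t^{-\la}$. By (a), this point is the lowest stratum of $\bGr^{\la^*}$. So by (b) the restriction is the projection of $R\otimes(W^\la)^*$ onto its summand of weight $-\la$, followed by a trivialization of that weight space. In other words, our map is $r_v$ for some generator $v$ of the highest weight space of $W^\la$. Theorem \ref{formula} now gives an isomorphism of $A$-modules
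\[\theta_*:H_{G^\vee}(i_*^{\la^*})=C\cong\calL_*^{\la^*}\]
that makes the square commute.

\medskip

\emph{The left square.} This time identify $H_{G^\vee}(\Gr^\la)$ with $C$ by restriction to $t^\la$. The cohomology of the smooth variety $\Gr^\la$, with or without compact supports, is free and lies in even degrees. The equivariant versions are therefore finite free $A$-modules, and the Poincar\'e pairing between them is perfect because it is perfect modulo $A_+$. Thus
\[H_{G^\vee}(i^\la_!)=\Hom_A(C,A),\qquad H_{T^\vee}(i^\la_!)=\Hom_A(C,R).\]
By the projection formula, the class of the point $t^\la$ corresponds to the inclusion $\iota:C\to R$.

An $A$-linear map $b:\Hom_A(C,A)\to\calW^\la$ is determined by the element
\[b_R(\iota)\in R\otimes_A\calW^\la=R\otimes W^\la,\]
where $b_R$ is the base change of $b$ to $R$. Indeed, $b$ is an element of $C\otimes_A\calW^\la$, and $b_R(\iota)$ is its image under the injection $C\otimes_A\calW^\la\to R\otimes_A\calW^\la$.

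First take for $b$ the map $H_{G^\vee}(i^\la_!)\to H_{G^\vee}(I^\la_!)=\calW^\la$. The class of $t^\la$ generates the compactly supported equivariant cohomology of the open cell in (a). By (b), it follows that $b_R(\iota)=1\otimes v'$ for a generator $v'$ of the highest weight space of $W^\la$.

Next apply Theorem \ref{formula} with $v'$. It identifies $\calL_!^\la$ with $\Hom_A(C,A)$, and $\calL_!^\la\to\calW^\la$ with the transpose $b'$ of $r_{v'}$. Then $b'_R(\iota)$ is the functional $\iota\circ r_{v'}:\calS^{\la^*}\to R$, which by the definition of $r_{v'}$ is $1\otimes v'$. Hence $b=b'$. We obtain an isomorphism of $A$-modules
\[\theta_!:H_{G^\vee}(i^\la_!)=\Hom_A(C,A)\cong\calL_!^\la\]
that makes the square commute.

\medskip

\emph{Uniqueness and equivariance.} Recall that $r_v$ has torsion cokernel and that $\calO_J$ is flat over $A$. Since $\calL_*^{\la^*}\cong C$ is torsion free, $\theta_*$ is the only $A$-linear map making the right square commute. The two coactions of $\calO_J$ give two $A$-linear maps from $C$ to the torsion free module $C\otimes_A\calO_J$. They agree on the image of $r_v$, by Proposition \ref{middle} and the equivariance of the horizontal maps. So they agree everywhere, and $\theta_*$ is a map of $J$-modules.

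Dually, $b=b'$ is injective, being the transpose of a map with torsion cokernel, and it remains injective after tensoring with $\calO_J$. Both $H_{G^\vee}(i_!^\la)$ and $\calL_!^\la$ are thus identified with the same $J$-submodule of $\calW^\la$. So $\theta_!$ is also unique and $J$-equivariant. \qed

\begin{proof}[Proof of Corollary \ref{Ginzburg}]
Reduce the right square for $\la^*$ modulo $A_+$. On the topological side this gives ordinary cohomology. On the coherent side it gives the fibers at $e\in\calK$, and the fiber of $p_*\calO_{\tg_\la}(\la)$ is $\Gamma((\calP_\la)_e,\calO(\la))$ because $p$ is finite near $e$.
\end{proof}

\begin{rmk}
We have not reproved the auxiliary Theorems 1.3 and 1.4 of \cite{Z}, namely the surjectivity of \eqref{res} and the Frobenius splitting, which are of independent interest. Combined with the first of these, Theorem \ref{Main} shows that $H_{G^\vee}(I^\la_*)\to H_{G^\vee}(i^\la_*)$ is surjective. This is \cite[Proposition 3.5]{Z}, where it is an input to the main theorem. The argument given there appeals to the surjectivity of $H(\bGr^\la)\to H(\Gr^\la)$. That fails for regular $\la$ when $G$ has rank $r\geq2$, since in degree $2$ the two groups have ranks $1$ and $r$. The proof above does not depend on this step.
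\end{rmk}

\end{document}
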